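\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\Si}{\Sigma}
\newcommand{\nothing}{\emptyset}

\begin{document}
\title[Reducible sextics of torus type]
{A short proof of Oka's classification of reducible sextics of torus type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, checkable by hand, of Oka's classification of the
singularities and component types of reducible sextics of torus type.
We lift the sextic to a cubic surface and read off the singularities from
polynomials in one variable. The proof also yields five cases which are
absent from the lists of 2002.
\end{abstract}
\maketitle

\section{Introduction and statement of the result}

Oka and Pho \cite{OP} determined the configurations of singularities on
irreducible sextics of torus type, and Oka \cite{O} treated the reducible
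ones. The purpose of this note is to simplify the proof of the second
classification, for simple and for non-simple singularities.

Throughout, $C$ is a reduced complex plane sextic with an equation
\[
 f=f_3^2-f_2^3=0,\qquad \deg f_i=i,
\]
and $C_i$ is the curve $f_i=0$. The points of $C_2\cap C_3$ are the
\emph{inner} singular points of $C$, and the other singular points are
\emph{outer}. Their configurations are written $\Si_{in}$ and $\Si_{out}$.
The symbols $B_i,B_i'$ denote irreducible components of degree $i$. The
\emph{component type} is the list of the degrees of the components.

In the tables, a dagger marks an entry which is not in the 2002 version of
\cite{O}. The other entries are exactly those of Theorems 1 and 2 there.
We omit the labels which Oka uses to number coinciding configurations, to
compare them with \cite{OP}, and to indicate Milnor number $19$.

\subsection{Sextics with simple singularities}

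\begin{Theorem}\label{simple}
A reducible sextic of torus type whose singularities are all simple has one
of the following types, and each type occurs.
{\small
\[
\begin{array}{l|l|l}
\Si_{in}&\text{\rm component type}&\text{\rm possible }\Si_{out}\\ \hline
A_5+4A_2&(1,5)&2A_1,\ 3A_1,\ 4A_1,\ A_2+2A_1,\ A_3,\ A_3+A_1,\\
 &&A_3+2A_1\ \text{\rm(two kinds)},\ D_4,\ D_5\\ \hline
2A_5+2A_2&(1,5),\ (2,4)&2A_1,\ 3A_1,\ A_2+2A_1,\ A_3,\ A_3+A_1,\ D_4,\ D_5\\
 &(1,1,4)&3A_1,\ 4A_1,\ D_4\\
 &(3,3)&3A_1,\ A_3+A_1,\ A_5\\ \hline
E_6+A_5+2A_2&(1,5)&2A_1,\ 3A_1,\ A_3,\ A_3+A_1\\ \hline
3A_5&(1,5),\ (2,4)&2A_1,\ A_3\\
 &(1,1,4),\ (2,2,2)&3A_1,\ D_4\\
 &(3,3)&\nothing,\ A_1,\ A_2,\ 2A_1,\ A_2+A_1,\ 2A_2\\
 &(1,2,3)&2A_1,\ 3A_1,\ A_2+2A_1,\ A_3,\ A_3+A_1\\
 &(1,1,1,3)&3A_1,\ 4A_1,\ D_4\\ \hline
E_6+2A_5&(1,5),\ (2,4)&2A_1,\ A_3\\
 &(1,1,4)&3A_1\\ \hline
A_8+A_5+A_2&(1,5)&2A_1,\ 3A_1,\ A_3,\ A_3+A_1,\ D_4\\ \hline
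A_{11}+2A_2&(2,4)&2A_1,\ 3A_1,\ A_2+2A_1,\ A_3,\ D_4\\
 &(3,3)&3A_1,\ A_3+A_1\\ \hline
A_{11}+A_5&(1,5),\ (2,4)&2A_1,\ A_3\\
 &(3,3)&\nothing,\ A_1,\ A_2,\ 2A_1,\ A_2+A_1\\
 &(1,2,3)&2A_1,\ 3A_1,\ A_3\\ \hline
A_{17}&(3,3)&\nothing,\ A_1,\ A_2,\ 2A_1\\ \hline
A_{11}+E_6&(2,4)&2A_1\ \dagger
\end{array}
\]}%
In the two kinds of $A_3+2A_1$, the outer points on the line are $2A_1$ and
$A_3$ respectively.
\end{Theorem}

\subsection{Sextics with a non-simple singularity}
We use the following topological types, named as in \cite{O,P}:
\begin{gather*}
B_{p,q}:\ y^p+x^q,\qquad C_{p,q}:\ y^p+x^q+x^2y^2,\\
D_{4,7}:\ (y^2+x^3)(y^2-x^4),\qquad Sp_2:\ (y^2-x^3)^2-y^6.
\end{gather*}

\begin{Theorem}\label{nonsimple}
Let $C$ be a reducible sextic of torus type with a non-simple singular point
$O$. Then $O$ is inner and $C$ has one of the following types. Each type
occurs.
{\small
\[
\begin{array}{l|l|l}
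(C,O)&\text{\rm component type}&\text{\rm possible sets of other singularities}\\ \hline
B_{3,6}&(1,5)&3A_2+A_1,\ 3A_2+2A_1,\ 4A_2+A_1,\\
 &&A_5+A_2+A_1,\ E_6+A_2+A_1,\ A_8+A_1\\
 &(2,4)&A_5+A_2+A_1\\
 &(1,1,4),\ (1,2,3)&A_5+A_2+2A_1\\
 &(2,2,2)&B_{3,6}\\
 &(1,1,2,2)&B_{3,6}+A_1\ \dagger\\ \hline
C_{3,7}&(1,5)&3A_2+A_1,\ 3A_2+2A_1,\\
 &&A_5+A_2+A_1,\ E_6+A_2+A_1,\ A_8+A_1\\
 &(2,4)&A_5+A_2+A_1\\
 &(1,1,4)&A_5+A_2+2A_1\\ \hline
C_{3,8}&(1,5),\ (B_5,O)=A_3&3A_2,\ 3A_2+A_1,\ A_5+A_2,\ E_6+A_2,\ A_8\\
 &(1,5),\ (B_5,O)=A_5&3A_2+A_1\\
 &(2,4)&A_5+A_2\\
 &(1,2,3)&A_5+A_2+A_1\ \text{\rm(two kinds)}\\ \hline
C_{3,9}&(1,5)&2A_2+A_1,\ 2A_2+2A_1,\ 3A_2+A_1,\\
 &&A_5+A_1,\ E_6+A_1\\
 &(2,4)&A_5+A_1\ \dagger\\
 &(1,1,4)&A_5+2A_1\ \dagger\\ \hline
C_{3,12}&(1,5),\ (2,4)&A_2+A_1\\
 &(1,2,3)&A_2+2A_1\\ \hline
C_{3,15}&(1,5)&A_1\\ \hline
B_{3,12}&(2,2,2)&\nothing
\end{array}
\]
\[
\begin{array}{l|l|l}
(C,O)&\text{\rm component type}&\text{\rm other singularities}\\ \hline
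C_{6,6}&(1,5)&2A_2+A_1\\
 &(1,1,4)&2A_2+2A_1\\
 &(3,3)&A_5\\
 &(1,2,3)&A_5+A_1\\
 &(1,1,2,2)&A_5+2A_1\\
 &(1,1,1,3)&A_5+2A_1\ \dagger\\ \hline
C_{6,9}&(1,5)&A_2+A_1\\ \hline
C_{6,12}&(3,3)&\nothing\\
 &(1,2,3)&A_1\\ \hline
B_{4,6}&(3,3)&A_5\\ \hline
D_{4,7}&(1,5)&2A_2\\
 &(1,2,3)&A_5\\ \hline
Sp_2&(3,3)&\nothing\\ \hline
B_{6,6}&\text{\rm six lines}&\nothing
\end{array}
\]}%
In the two kinds with $C_{3,8}$, the component which has contact $3$ with
$B_3$ at $O$ is $B_1$ and $B_2$ respectively.
\end{Theorem}

Oka's proof starts from Pho's classification \cite{P} and goes through the
inner configurations one at a time. It uses dual curves, Yang's tables
\cite{Y} and elimination, and it leaves many of the existence statements to
the reader. Simple sextics can also be enumerated by computer through K3
lattices \cite{Y,S}. Here we use only the two standard facts (F1) and (F2)
below, B\'ezout's theorem and the genus formula. Existence is proved in
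every case.

Several ingredients are due to others. The cubic surface and its
ramification curve are classical; see \cite{Z}. The list of simple inner
points in Lemma~\ref{local} is in \cite{P,D1}. Degtyarev \cite{D3} classified
the simple torus sextics made of a conic and a quartic, as double covers of
one trigonal curve, and also the reducible ones with $A_{17}$. The normal
form in \S\ref{conic} is his, although we obtain it directly from
Lemma~\ref{cases}, and the entry $A_{11}+E_6+2A_1$ appears in his paper.
The trigonal model in \S\ref{triple} is the one he used for irreducible
sextics in \cite{D2}. The main further simplification concerns a line plus a
quintic, where the list of singular cubic surfaces gives nearly all the
restrictions at once. We have not compared the marked entries with the
journal version of \cite{O} or with the tables of \cite{INO}, and we claim
no priority for them.

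\section{Preliminaries}

\subsection{Two standard facts}
\begin{itemize}
\item[(F1)] A cubic surface with isolated singularities which is not a cone
has only simple singularities. If it is singular, its configuration is one of
\begin{gather*}
A_1,\ 2A_1,\ 3A_1,\ 4A_1,\ A_2,\ A_2+A_1,\ A_2+2A_1,\ 2A_2,\ 2A_2+A_1,\ 3A_2,\\
A_3,\ A_3+A_1,\ A_3+2A_1,\ A_4,\ A_4+A_1,\ A_5,\ A_5+A_1,\ D_4,\ D_5,\ E_6.
\end{gather*}
See \cite{BW}.
\item[(F2)] A sextic with only simple singularities has total Milnor number
$\mu\le19$. Indeed, the resolved double plane is a K3 surface of Picard
number at least $\mu+1$.
\end{itemize}

\subsection{The cubic surface and its ramification curve}
Since $C$ is reduced, $f_2$ and $f_3$ are coprime. Add a coordinate $z$ and
consider in $\PP^3$
\[
 S:\ z^3-3f_2z+2f_3=0,\qquad R:\ z^2=f_2,\quad z^3=f_3 .
\]
Then $C$ is the branch curve of the projection $S\to\PP^2$. The map
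$R\to C$ is bijective. Away from the inner points it is an isomorphism, with
inverse $z=f_3/f_2$. Thus every component of $C$ lifts to a component of $R$
of the same degree. At an inner point $P$ put $\iota=I(C_2,C_3;P)$, so that
$\sum\iota=6$.

\begin{Lemma}\label{local}
\begin{enumerate}
\item An inner point is of type $A_{3\iota-1}$ if $C_3$ is smooth there. It is
of type $E_6$ if $C_3$ is singular there and $\iota=2$. In all other cases it
is non-simple.
\item Outer points are simple. The configuration $\Si_{out}$, with one $A_1$
added for each inner $E_6$, is empty or occurs in {\rm(F1)}.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $C_3$ is smooth, take local coordinates with $f_3=y$ and
$f_2(x,0)=x^\iota$. The weighted principal part of $f$ is $y^2-x^{3\iota}$.
Suppose that $C_3$ is singular and $C_2$ is smooth, and take $f_2=y$. If
$\iota=2$, the principal part is $x^4-y^3$, and the quadratic part of the
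equation of $S$ is non-degenerate. If $\iota\ge3$, then $f\in(y,x^2)^3$,
which is non-simple. If both curves are singular, then $\iota\ge4$ and $f$
has multiplicity at least $4$.

(2) Over a point of $C\setminus C_2$ the cubic in $z$ has a double root and a
simple root. Near the double root, Weierstrass preparation puts $S$ in the
form $z'^2=f$. Hence $S$ has isolated singularities, and it has a point of
the same type over each outer point. By the proof of (1), it has a node over
each inner $E_6$. If $S$ is a cone, its only singular point is the vertex,
which lies over an inner point of multiplicity $6$. Otherwise (F1) applies.
\end{proof}

In particular, a simple inner point lying on two components has $\iota=2j$,
and it consists of two smooth branches with intersection number $3j$.

\begin{Lemma}\label{cases}
If $C$ is reducible, then one of the following holds.
\begin{enumerate}
\item[(I)] $f_2$ is a square.
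\item[(II)] $f_2=m^2-q$ and $f_3=m^3-ql$, where $m,l$ are linear and $q$ is
quadratic.
\item[(III)] $C=B_1+B_5$.
\item[(IV)] $C=B_3+B_3'$, and both components lift to twisted cubics.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume that $f_2$ is not a square. Suppose that $C$ contains a conic $q=0$,
possibly a pair of lines. Since $R\to C$ is a homeomorphism, the lift of the
conic is a connected reduced curve of degree $2$. So it lies in a plane
$z=m$. Then $q$ divides $f_2-m^2$ and $f_3-m^3$, and rescaling $q$ gives (II).
If there is no such conic, the component type is $(1,5)$ or $(3,3)$. The lift
of a cubic cannot lie in a plane $z=m$, as this would force $f_2=m^2$.
\end{proof}

\subsection{Curves of bidegree $(3,3)$}
Regard $\PP^2$ as the symmetric square of $\PP^1$, with affine coordinates
$s+t$ and $st$. Call a reduced curve $F(s,t)=0$ of bidegree $(3,3)$
\emph{admissible} if $F$ is not symmetric, $F(t,t)\not\equiv0$, and $F_s=F_t$
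on the diagonal.

\begin{Lemma}\label{adm}
The admissible curves are exactly the curves $R$ of the torus sextics with
smooth $C_2$. The inner points are the zeros of the binary sextic $F(t,t)$,
and $\iota$ is the multiplicity of the zero.
\end{Lemma}

\begin{proof}
If $C_2$ is smooth, we may take $f_2=(s-t)^2$ and $z=s-t$. Then
$F=(s-t)^3-f_3$ is admissible. Conversely, for admissible $F$ the
antisymmetric form $F(s,t)-F(t,s)$ is divisible by $(s-t)^2$, hence by
$(s-t)^3$. After scaling it equals $2(s-t)^3$. So $f_3=(s-t)^3-F$ is
symmetric, and it is a cubic on $\PP^2$. The sextic $f=F(s,t)F(t,s)$ is
reduced, because the two factors are reduced and coprime. Finally,
$f_3=-F(t,t)$ on $C_2$.
\end{proof}

\section{Proof of Theorem \ref{simple}}

We take the four cases of Lemma~\ref{cases} in turn. All singularities are
assumed to be simple.

\subsection{Case (I): two fibres of a cubic polynomial}
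Take the line $f_2=0$ as the line at infinity. Then $C$ is the union of two
fibres of a cubic polynomial $g(x,y)$, and any two distinct fibres can be
used. By Lemma~\ref{local}, $C$ is simple exactly when the cubics are smooth
at infinity. Let $d$ be the number of their points at infinity. For
$d=3,2,1$ we have $\Si_{in}=3A_5$, $A_{11}+A_5$, $A_{17}$, with Milnor number
$18-d$.

We have $\Si_{out}=X+X'$, where $X$ and $X'$ are the configurations of the two
cubics. Each is $\nothing$, $A_1$ or $A_2$ (irreducible), $2A_1$ or $A_3$ (a
line and a conic), or $3A_1$ or $D_4$ (three lines). By (F2),
\[
 \mu(X)+\mu(X')\le d+1 .
\]
A line in a fibre passes through a point at infinity at which all fibres are
transverse to the line at infinity, and it is their common tangent there.
Hence a reducible fibre requires $d\ge2$, and three lines require $d=3$.
Lines in different fibres would be parallel, and therefore equal. So at most
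one of the two cubics is reducible. These conditions leave exactly the entries
of types $(3,3)$, $(1,2,3)$ and $(1,1,1,3)$ for the three inner
configurations.

To realize $X'=\nothing$, take a cubic of type $X$. As the line at infinity
choose a general line, a general tangent or a flex tangent, and take a general
second fibre. Each remaining pair is found among the singular fibres of the
following polynomials.
\[
\begin{array}{c|l|l}
d&g&\text{singular fibres}\\ \hline
1&y^2-x^3+3x&A_1;\ A_1\\
2&y^2+2x^2y+4x&A_1;\ A_1;\ A_1\\
2&y^2+2x^2y+4x^3&A_2;\ A_1\\
2&y^2+2x^2y+2x^2&2A_1;\ A_1\\
3&xy^2+x^3-3x&2A_1;\ A_1;\ A_1\\
3&xy^2+(x-1)^3&2A_1;\ A_2\\
3&xy^2+x^3+x^2&A_3;\ A_1\\
3&xy^2+x(x-1)^2&3A_1;\ A_1\\
3&x^3+3x^2y+y^3+y^2&A_2;\ A_1;\ A_1\\
3&x^3-3x+y^3&A_2;\ A_2
\end{array}
\]

\subsection{Case (II): a conic and a quartic}\label{conic}
Write $m=u-y$, $l=u+3y$ and $e=u^2-6uy-3y^2$. Expanding $f$ gives
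\[
 f=q\,\bigl((q-e)^2-64uy^3\bigr).
\]
A common zero of $u,y,q$ would be an inner point on the conic at which $C_3$
is singular. It cannot be an $E_6$, which is a single triple branch, so it
would be non-simple. Hence $u$ and $y$ are independent, and
$q=x^2+\phi(u,y)$ in suitable coordinates $(x:u:y)$. Here $\phi$ is an
arbitrary non-zero quadratic form.

In the chart $y=1$, put $t=(q-e)/8$ on the quartic. Then $u=t^2$ and
$q=(t-1)^3(t+3)$ on it, and the quartic is isomorphic to
\[
 x^2=\psi(t),\qquad
 \psi(t)=(t-1)^3(t+3)-\phi(t^2,1)=c_4t^4+c_2t^2+8t+c_0 .
\]
The conic splits exactly when $\phi$ is a square, and the quartic splits, into
two smooth conics, exactly when $\psi$ is a square. The inner points lie over
$t=\infty$ and $t=1$. The singularities of $C$ are as follows.
\begin{itemize}
\item Near $y=0$ the quartic is $(x^2-c_4-c_2y-c_0y^2)^2=64y^3$. It has
$2A_2$, $A_5$ or $E_6$ there, according as $\deg\psi=4$, $2$ or $1$.
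\item The conic meets the quartic only over $t=1$ and $t=-3$. There $C$ has the
local equation $(x^2-\psi(t))(x^2+\phi(t^2,1))=0$. Let $k,k'$ be the orders of
$\psi(t)$ and $\phi(t^2,1)$. Over $t=1$ we get $2A_5$ if $k=k'=0$, and $A_{11}$
if $k=k'=1$. Otherwise $k,k'\ge2$ and the point is non-simple. Over $t=-3$ we
get $2A_1$ if $k=k'=0$, and $A_3$ if $k=k'=1$. Otherwise $\{k,k'\}=\{1,j\}$
with $j\ge2$, and we get $D_{j+2}$.
\item Any other root of $\psi$ of multiplicity $k\ge2$ gives $A_{k-1}$. Any
other double root of $\phi$ gives $A_1$.
\end{itemize}

\emph{Suppose that $\phi$ is not a square.} Then the type of $C$ is determined
by the roots of $\psi$. If $\deg\psi=4$, the roots have sum zero. Since $\psi$
is not even, there is at most one multiple root, and it is double or triple.
If $-3$ is a simple root, there is no triple root, since it would be $1$. If
$1$ and $-3$ are simple roots, there is no double root, for the same reason.
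Also $-3$ cannot be a triple root when $1$ is a root. The possibilities are
therefore
\[
\begin{array}{c|c|l|l}
\deg\psi&\psi(1)&\Si_{in}&\Si_{out}\\ \hline
4&\ne0&2A_5+2A_2&2A_1,\ 3A_1,\ A_2+2A_1,\ A_3,\ A_3+A_1,\ D_4,\ D_5\\
4&0&A_{11}+2A_2&2A_1,\ 3A_1,\ A_2+2A_1,\ A_3,\ D_4\\
2&\ne0&3A_5&2A_1,\ A_3;\quad 3A_1,\ D_4\ \text{(three conics)}\\
2&0&A_{11}+A_5&2A_1,\ A_3\\
1&\ne0&E_6+2A_5&2A_1,\ A_3\\
1&0&A_{11}+E_6&2A_1
\end{array}
\]
Each pattern of roots defines a non-empty irreducible family of polynomials
$\psi$. Its closure contains a polynomial whose roots are one of
\begin{gather*}
(-3,-3,-3,9),\quad (1,-3,-3,5),\quad (1,-\tfrac13,-\tfrac13,-\tfrac13),\\
(-3,-3),\quad (1,-3),\quad (1),\quad (-3).
\end{gather*}
In the first six cases $\psi$ has a simple root at $1$ or a multiple root at
$-3$, so $\phi$ has a simple zero. In the last case $\phi=(u-9y)(u+3y)$. Thus
$\phi$ is not a square for a general member of each family, and every entry
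occurs.

\emph{Suppose that $\phi$ is a square.} Then $\psi(1)\ne0$, and $\Si_{out}$
contains $3A_1$ or $D_4$. By Lemma~\ref{local} it is $3A_1$, $4A_1$ or $D_4$.
For $\deg\psi=4$ these are realized by $\phi=y^2$, $-27y^2$ and $2(u-9y)^2$.
(The critical values of $(t-1)^3(t+3)$ are $0$ and $-27$.) For
$\deg\psi\le2$ we have $\phi=(u-cy)^2$ with $c\ne1$. Then
$\psi=(2c-6)t^2+8t-3-c^2$ has discriminant $8(c-1)^3\ne0$. We obtain
$E_6+2A_5+3A_1$ for $c=3$, $3A_5+D_4$ for $c=9$, and $3A_5+3A_1$ otherwise.
In all these cases the component type is $(1,1,4)$.

\subsection{Case (III): a line and a quintic}
\subsubsection*{Restrictions}
On $B_1$ the function $z$ is a non-zero linear form, so $B_1$ contains exactly
one inner point $O$. There $I(B_1,B_5;O)=3\iota/2\le5$, so $O$ is an $A_5$. The
remaining intersection number $2$ gives $2A_1$, $A_3$ or a point $D_k$ on
$B_1$. By Lemma~\ref{local} there are ten possibilities for $\Si_{out}$. We
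sort them by their contribution to the $\delta$-invariant of $B_5$:
\[
\begin{array}{c|l}
0&2A_1,\ A_3\\
1&3A_1,\ A_2+2A_1,\ A_3+A_1,\ D_4,\ D_5\\
2&4A_1,\ A_3+2A_1\ \text{(two kinds)}.
\end{array}
\]
The inner points other than $O$ have $\sum\iota=4$. A quintic cannot have
$2E_6$, by B\'ezout's theorem. So these points and their contributions are
\[
\begin{array}{c|l}
4&4A_2\\
5&A_5+2A_2,\ E_6+2A_2,\ A_8+A_2\\
6&2A_5,\ E_6+A_5,\ A_{11}.
\end{array}
\]
By the genus formula, the two contributions add up to at most $6$. If there is
an $E_6$, Lemma~\ref{local} also excludes $A_2+2A_1$, $D_4$ and $D_5$. What
remains is the list of type $(1,5)$ in Theorem~\ref{simple}, together with two
cases in which $B_5$ has $A_8+A_2$ and an outer cusp. We exclude these two
below, and we construct all the others from two families.

\subsubsection*{First family}
Let $h(x,y)$ be a binary cubic, and let $\tau_0\ne0$ be a root of
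$\theta(\tau)=h(\tau^2,1)-\tau^3$. Up to a scalar, $\theta$ is any polynomial of
degree at most $6$ which has a term $\tau^3$ and no terms $\tau$, $\tau^5$. Put
\[
 f_2=xy,\qquad f_3=h(x,y)+(x-\tau_0^2y)v^2 .
\]
In the chart $y=1$, $z=\tau$, the curve $R$ is
$\theta(\tau)+(\tau^2-\tau_0^2)v^2=0$. It consists of the line $\tau=\tau_0$ and
a curve on which $v^2$ is a rational function of $\tau$. This function has a
simple pole at $-\tau_0$, since $\theta(-\tau_0)=2\tau_0^3$. Hence
$C=B_1+B_5$, with $O=(0:0:1)$.

By Lemma~\ref{local}, the other inner points on $x=0$ are $2A_2$, $A_5$ or
$E_6$, according as $\theta$ has order $0$, $2$ or $3$ at $0$. The same holds
on $y=0$ with $6-\deg\theta$ in place of the order. The equation of $R$ shows
the outer points. If $\tau_0$ has multiplicity $1,2,3,4$, the line carries
$2A_1,A_3,D_4,D_5$. Any other non-zero root of multiplicity $k\geq2$ gives
$A_{k-1}$. We now choose $\theta$ and let $\tau_0$ run over its non-zero roots.
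\begin{itemize}
\item $4A_2$. Take $\prod_{i=1}^3(\tau^2-\sigma_i\tau+1)$, with $(\sigma_i)$
equal to $(1,3,-4)$, $(2,1,-3)$, $(3,3,-6)$, $(2,-1,-1)$ or $(2,2,-4)$. Take also
$(\tau-1)^3(\tau^3+3\tau^2+6\tau+2)$. The multiple roots have multiplicities
$\nothing$, $(2)$, $(2,2)$, $(2,2,2)$, $(4)$ and $(3)$. This gives all ten cases.
\item $A_5+2A_2$. Take $\tau^2$ times the quartic with roots $(1,2,3,-6)$,
$(1,1,2,-4)$ or $(1,1,1,-3)$. This gives $2A_1$, $3A_1$, $A_3$, $A_2+2A_1$, $D_4$.
\item $E_6+2A_2$. Take $\tau^3$ times the cubic with roots $(1,2,-3)$ or
$(1,1,-2)$. This gives $2A_1$, $3A_1$, $A_3$.
\item $2A_5$. Take $\tau^2(\tau-1)(\tau-2)$ and $\tau^2(\tau-1)^2$. This gives
$2A_1$, $A_3$.
\item $E_6+A_5$. Take $\tau^3(\tau-1)$. This gives $2A_1$.
\end{itemize}

\subsubsection*{Second family}
Suppose that $C_2$ is smooth. In Lemma~\ref{adm}, let $B_1$ lift to $s=\infty$.
Then $F$ is a non-zero multiple of $t^3-3t^2s$ plus a symmetric polynomial of
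bidegree at most $(2,2)$. As $\iota=2$ at $O$, the coefficient of $s^2t^2$ is
non-zero, and we make it $1$. Expansion at $s=t$ gives
\[
 F=\alpha(t)(s-t)^2+\tfrac12p'(t)(s-t)+p(t),
\]
with $p$ a monic quartic and $\alpha$ a monic quadratic. Put
\[
 \Delta=(p'/4)^2-\alpha p .
\]
The coefficient of $t^5$ in $\Delta$ is minus that of $t^3$ in $F$, so
$\deg\Delta=5$. The lift $R'$ of $B_5$ is a double cover of the $t$-line with
discriminant $\Delta$, and its only point over $t=\infty$ is $O$. A root of
$\Delta$ of multiplicity $k\geq2$ corresponds to a point $A_{k-1}$ of $R'$. Over
a multiple root of $p$, the only point of $R'$ is the inner one.

We can now exclude the two extra cases. If $C_2$ is a pair of lines, the lift
of $B_1$ passes through the vertex of the cone $z^2=f_2$. So both lines pass
through $O$, and $\iota\le2$ at every inner point. Thus an inner $A_8$ forces
$C_2$ to be smooth. Then $p$ has a triple root, which is at least a triple root
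of $\Delta$. An outer cusp would give a second triple root, contrary to
$\deg\Delta=5$.

Conversely, take $p$ and $\alpha$ with $\deg\Delta=5$, such that $\alpha$ does
not vanish at a multiple root of $p$. Then $F$ is irreducible, because its
coefficients are coprime and $\Delta$ is not a square. Together with the line
$s=\infty$ it forms an admissible curve. The inner points other than $O$ are the
roots of $p$. At a multiple root $t_0$, the linear part of $f_3$ is a non-zero
constant times $(8\alpha(t_0)-p''(t_0))f_2$. So we get $E_6$ if
$p''(t_0)=8\alpha(t_0)$, and $A_{3\iota-1}$ otherwise. The line meets $R'$ outside
$O$ at the roots of $\alpha$. If these are distinct, it carries $2A_1$. If
$\alpha=(t-a)^2$, it carries $A_3$ when $\Delta(a)\ne0$, and $D_{k+2}$ when $a$
is a root of $\Delta$ of multiplicity $k$. The eleven remaining entries are now
read from the following table.
{\small
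\[
\begin{array}{l|l|l|l|l}
p&\alpha&\Delta&\text{inner, besides }O&\Si_{out}\\ \hline
t^2(t^2-12)&(t-9)^2&9t^2(t-4)^2(2t+7)&A_5+2A_2&A_3+A_1\\
t^2(t^2-20t+108)&(t-9)^2&8t^2(t-9)^3&A_5+2A_2&D_5\\
t^2(t^2-28t+324)&(t-9)^2&4t^3(t-18)^2&E_6+2A_2&A_3+A_1\\
(t^2-1)^2&(t-2)^2&4(t-1)^3(t+1)^2&E_6+A_5&A_3\\ \hline
t^3(t-4)&t^2-3t+2&t^3(t^2-5t+8)&A_8+A_2&2A_1\\
&t^2-3t+1&t^3(t-2)^2&&3A_1\\
&(t-2)^2&t^3(2t^2-11t+16)&&A_3\\
&(t-9)^2&4t^3(2t-9)^2&&A_3+A_1\\
&(t-3)^2&4t^3(t-3)^2&&D_4\\ \hline
t^4&t^2-t+1&t^4(t-1)&A_{11}&2A_1\\
&(t-1)^2&t^4(2t-1)&&A_3
\end{array}
\]}

\subsection{Case (IV): two twisted cubics}
Each component is a bijective image of a twisted cubic, so it is cuspidal. The
cusps are inner points, because the lifts are smooth. By Lemma~\ref{local},
neither cusp lies on the other cubic. The other inner points are then $2A_5$ or
$A_{11}$, and they account for $6$ of the $9$ intersections. So $\Si_{out}$ is
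$3A_1$, $A_3+A_1$ or $A_5$. The combination $A_{11}+2A_2+A_5$ violates (F2).

To construct the five other cases, let $r(t)=t^2+bt+c$, and choose $a$ with
$\rho=r(a)\ne0$. Assume $c\ne0$, and put
\[
 G=(s-t)(t-a)+2r(t),\qquad H=(s+t)r(s)-(s-t)s(s-a).
\]
These curves are irreducible, of bidegrees $(1,2)$ and $(2,1)$. On the diagonal,
\[
 G=2r,\quad H=2tr,\quad G_s-G_t=2(t-a-r'),\quad H_s-H_t=-2t(t-a-r').
\]
Also $H(0,0)=0\ne G(0,0)$, so $F=GH$ is not symmetric. Hence $F$ is admissible,
and $F(t,t)=4tr^2$. Thus $C$ consists of two cubics, with cusps at $t=0$ and
$t=\infty$. Put $d=b^2-4c$. The other inner points are $2A_5$ if $d\ne0$, and
$A_{11}$ if $d=0$. On $G=0$ we have $s=t-2r(t)/(t-a)$, and substitution gives
\[
 (t-a)^2H=2r(t)\,K(t+a+b),\qquad K(\tau)=\tau^3-(d+\rho)\tau-b\rho .
\]
The roots of $r$ give inner points, so the three outer intersections are given by
the three roots of $K$. The triple $(b,d,\rho)$ is arbitrary, subject to
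$\rho\ne0$ and $d\ne b^2$. The triples $(0,1,1)$, $(2,2,1)$, $(0,-1,1)$ give
$3A_1$, $A_3+A_1$, $A_5$ with $d\ne0$. The triples $(1,0,1)$, $(2,0,27)$ give
$3A_1$, $A_3+A_1$ with $d=0$. This completes the proof of Theorem~\ref{simple}.
\qed

\section{Proof of Theorem \ref{nonsimple}}

By Lemma~\ref{local}, $O$ is inner and $C_3$ is singular at $O$. Take coordinates
$(x:y:v)$ with $O=(0:0:1)$. Then $f_3=vh_2(x,y)+h_3(x,y)$, with $\deg h_i=i$.

\subsection{The conic is smooth at $O$}\label{triple}
We may write $f_2=yv+cx^2$. Since $\iota\ge3$, the form $h_2$ is divisible by $y$.
Hence $f_3=a_1f_2+a_3$, with binary forms $a_1$ and $a_3\ne0$ in $x,y$. The
substitution $w=f_2$ identifies $C$, away from $y=0$, with the curve
\[
 T:\quad w^3=(a_1w+a_3)^2
\]
in the weighted plane $\PP(1,1,2)$. We view $T$ as a triple cover of the line
$(x:y)$. Through $w=z^2$, it is birational to the plane cubic $z^3=a_1z^2+a_3$.
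So $T$ is reducible exactly when $a_3=m^2(m-a_1)$ for a linear form $m$.

Suppose first that $a_3$ and $a_1$ are multiples of $m^3$ and $m$ for some linear
form $m$. Then $C$ consists of three distinct conics $f_2=c_im^2$. If $m$ is
proportional to $y$, they are smooth and give $B_{3,12}$. Otherwise they are
bitangent, and at most one of them is a pair of lines. This gives $2B_{3,6}$ and
$2B_{3,6}+A_1$. All three cases occur with $a_1=0$, $a_3=m^3$ and suitable $c$.
We exclude this situation from now on.

\subsubsection*{The fibres of $T$}
The discriminant in $w$ is a constant times $a_3^3(4a_1^3+27a_3)$. A fibre with
$a_1=a_3=0$ will be called \emph{special}. It consists of one point, of type $A_2$
or $E_6$ according as $a_3$ has order $1$ or $2$. Any other fibre has at least two
points. Its \emph{index} $n$ is the order of the discriminant. If $n>0$, the fibre
has a simple point and a double point, and at the latter $T$ has the form
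$w'^2=\xi^n$, with $\xi$ a coordinate on the base.

If $a_1\not\equiv0$, then $\pi=a_3/a_1^3$ is an arbitrary polynomial of degree $1$,
$2$ or $3$ in an affine coordinate on the base. A $k$-fold root of $\pi$ has index
$3k$, and a $k$-fold root of $27\pi+4$ has index $k$. The fibre at infinity is special
when $\deg\pi<3$. Counting the roots of $\pi'$ gives the following possibilities, all
of which occur.
\[
\begin{array}{l|l}
\text{singularities of }T&\text{positive indices and special fibres}\\ \hline
3A_2&(3,3,3,1,1,1)\ \text{ or }\ (A_2;3,3,1,1)\\
3A_2+A_1&(3,3,3,2,1)\ \text{ or }\ (A_2;3,3,2)\\
4A_2&(3,3,3,3)\\
A_5+A_2&(6,3,1,1,1)\ \text{ or }\ (A_2;6,1,1)\\
E_6+A_2&(E_6;3,1)\\
A_8&(9,1,1,1)\\
A_5+A_2+A_1&(6,3,2,1)
\end{array}
\]
In the last row $\pi=\xi^2(\xi-1)$ up to an affine change of $\xi$. This is exactly
the case in which $T$ is reducible. If $a_1\equiv0$, then $T$ is irreducible, with
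$3A_2$ or $E_6+A_2$ and no positive index. This will add nothing new.

\subsubsection*{The line $y=0$}
Let $T(y,w)$ be the equation of $T$ in the chart $x=1$, and let $M$ be the point
$(y,w)=(0,c)$. Both the fibre $y=0$ and the point $M$ over it can be chosen freely.
In this chart $C$ is $T(y,c+yv)=0$. So the line $y=0$ is a component exactly when
$M\in T$, and then $M$ must be a smooth point of $T$, since $C$ is reduced. Outside
$O$, this component meets the rest of $C$ in one node if $M$ is a simple point of the
fibre, and nowhere if it is the double point. If $M\notin T$, the line meets $C$ only
at $O$.

As $C$ is reducible, either $T$ is reducible or $M$ is a smooth point of $T$. In both
cases the fibre $y=0$ is not special. Let $n$ be its index. In the chart $v=1$, blow
up $O$ twice by setting $f_2=x^2w$. The strict transform of $C$ is
\[
 T(x(w-c),w)=0 .
\]
Near a point of $x=0$ with $w\ne c$, this is a copy of $T$, and $x=0$ corresponds to
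the fibre. At $w=c$ we get a smooth transverse branch if $M$ is a simple point of the
fibre. We get a node transverse to $x=0$ if $M$ is the double point, which requires
$n=1$. The same two blow-ups turn $C_{3,6+n}$ into $w^3+w^2+x^n$. We conclude:
\begin{quote}
$O$ has type $B_{3,6}$ if $n=0$, and $C_{3,6+n}$ if $n>0$, except that it has type
$C_{3,8}$ if $n=1$ and $M$ is the double point. The other singular points of $C$ are
those of $T$ off the fibre $y=0$, with one more $A_1$ if $M$ is a simple point of the
fibre.
\end{quote}

If $T$ is irreducible, then $M\in T$ and $C=B_1+B_5$. Apply the rule to the first six
rows of the table.
\begin{itemize}
\item The index $0$ gives the six entries with $B_{3,6}$.
\item The index $1$ occurs in five rows. It gives the five entries with $C_{3,7}$, and
the five entries with $C_{3,8}$ and $(B_5,O)=A_3$.
\item The index $2$ gives the entry with $C_{3,8}$ and $(B_5,O)=A_5$.
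\item The indices $3$, $6$, $9$ give the five entries with $C_{3,9}$, and the entries
with $C_{3,12}$ and $C_{3,15}$.
\end{itemize}

If $T$ is reducible, it is the union of $T_1:w=m^2$ and an irreducible curve $T_2$. The
fibres of index $6,3,2,1$ lie over $m=0$, $m=a_1$, $3m=2a_1$, $3m=-a_1$. For $n=6,2$
the double point lies on $T_1\cap T_2$, and the simple point lies on $T_2$. For $n=3,1$
the double point lies on $T_2$, and the simple point lies on $T_1$. So the choices are
\[
\begin{array}{l|l|l}
&\text{component type}&n\\ \hline
M\notin T&(2,4)&0,\ 1,\ 2,\ 3,\ 6\\
M\in T_1&(1,1,4)&0,\ 1,\ 3\\
M\in T_2&(1,2,3)&0,\ 2,\ 6,\ \text{and $1$ with $M$ the double point}.
\end{array}
\]
The rule gives the remaining entries with a triple point. In the last row, $n=1$ and
$n=2$ give the two kinds with $C_{3,8}$.

\subsection{The conic is singular at $O$}
Now $f_2$ is $xy$ or $y^2$ after a change of coordinates. If $h_2=0$, then $C$ consists
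of six concurrent lines. This is $B_{6,6}$, realized by $x^6-y^6$. Assume $h_2\ne0$, and
call the factors of $h_2$ the \emph{tangent lines}. Away from them, $C$ is given by
\[
 v=(-h_3\pm f_2^{3/2})/h_2 .
\]
This part of $C$ is irreducible if $f_2=xy$, and it has two components if $f_2=y^2$. It
has an $A_2$ over each simple zero of $f_2$, an $A_5$ over a double zero, and no other
singularities.

Let $\ell$ be a tangent line, and let $j$ be its multiplicity in $f_2$. If $j>0$, then
$h_3\ne0$ on $\ell$, since $f_2$ and $f_3$ are coprime. The line $\ell$ meets $C$ only at
$O$ unless it divides $h_3^2-f_2^3$. In that case it is a component, and $j=0$. Such a
component meets the rest of $C$ outside $O$ in one node if $h_2\ne\ell^2$, and nowhere if
$h_2=\ell^2$. This is seen by restricting $f/\ell$ to $\ell$. If $f_2=xy$, at least one
tangent line must be a component.

Blow up $O$, with exceptional curve $\xi=1/v=0$. The strict transform of $C$ is
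\[
 (h_2+\xi h_3)^2=\xi^2f_2^3 .
\]

\emph{Suppose that there are two tangent lines,} with multiplicities $j,j'$ in $f_2$. At
the first, take $\xi$ and $h_2+\xi h_3$ as local coordinates. The strict transform has a
point $A_{3j+1}$, transverse to $\xi=0$. The same holds at the second with $j'$. Hence $O$
has type $C_{6+3j,6+3j'}$. The possibilities are as follows, where for $f_2=y^2$ each line
component belongs to one of the two cubics $f_3=\pm y^3$.
\[
\begin{array}{c|c|c|l|l}
f_2&(j,j')&(C,O)&\text{tangent lines in }C&\text{other singularities}\\ \hline
xy&(0,0)&C_{6,6}&k=1,2&2A_2+kA_1\\
xy&(0,1)&C_{6,9}&k=1&A_2+A_1\\
y^2&(0,0)&C_{6,6}&k=0,1,2&A_5+kA_1\\
y^2&(0,2)&C_{6,12}&k=0,1&kA_1
\end{array}
\]
In the third row with $k=2$, the two lines may belong to different cubics or to the same
one. This gives the types $(1,1,2,2)$ and $(1,1,1,3)$. All cases occur, since the values of
$h_3$ on the two lines can be prescribed.

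\emph{Suppose that $h_2=\ell^2$ and $j=0$.} With a coordinate $\eta$ vanishing on $\ell$, the
strict transform consists of two curves
\[
 \eta^2+\xi k_\pm(\eta)=0,\qquad k_\pm=h_3\pm f_2^{3/2},\qquad k_+(0)\ne k_-(0).
\]
If neither $k_\pm(0)$ is zero, $O$ consists of two cusps with intersection number $6$, which
is $B_{4,6}$. Then $\ell$ is not a component, so $f_2=y^2$, and we get $B_{4,6}+A_5$. If
$k_-(0)=0$, say, then $\ell$ is a component, and $k_-'(0)\ne0$ because $C$ is reduced. One
cusp is then replaced by two smooth branches with contact $2$, and $O$ is $D_{4,7}$. We get
$D_{4,7}+2A_2$ of type $(1,5)$ for $f_2=xy$, and $D_{4,7}+A_5$ of type $(1,2,3)$ for $f_2=y^2$.
These cases occur, since the $1$-jet of $h_3$ at $\ell$ can be prescribed.

\emph{Suppose that $h_2=\ell^2$ and $j>0$.} Then $\ell$ is not a component, so $f_2=y^2$ and
$\ell$ is the line $y=0$. A change of $x$ and $v$ gives $f_3=vy^2-x^3$. Thus $C$ consists of
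two cuspidal cubics, and its only singular point is $Sp_2$. This completes the proof of
Theorem~\ref{nonsimple}. \qed

\subsection{Examples}
The five marked entries have the following equations.
\begin{enumerate}
\item $A_{11}+E_6+2A_1$, of type $(2,4)$: take $\phi=(u-y)(u-5y)$ in \S\ref{conic}. Then
\[
 f=\bigl(x^2+(u-y)(u-5y)\bigr)\bigl((x^2+8y^2)^2-64uy^3\bigr).
\]
\item $2B_{3,6}+A_1$, of type $(1,1,2,2)$: take $f_2=yv+x^2$ and $f_3=x^3$.
\item $C_{3,9}+A_5+A_1$, of type $(2,4)$: take $f_2=yv+2x^2$ and $f_3=(x-y)f_2+x^2y$.
\item $C_{3,9}+A_5+2A_1$, of type $(1,1,4)$: take $f_2=yv+x^2$ and $f_3=(x-y)f_2+x^2y$.
\item $C_{6,6}+A_5+2A_1$, of type $(1,1,1,3)$: take $f_2=y^2$ and $f_3=vx(x+y)+y^3$.
\end{enumerate}

\end{document}
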